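\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=2.75cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\G{\mathcal{G}}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Finite groups with integral cubic Cayley graphs]
{On finite groups with integral cubic Cayley graphs: a short proof of the theorem of Feng and Kov\'acs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Kov\'acs described the finite non-nilpotent groups of even order in which an involution and an arbitrary element always generate one of $\Z_2$, $\Z_2^2$, $\Z_4$, $\Z_6$, $\Z_2\times\Z_4$, $\Z_2\times\Z_6$ and $A_4$. This completed the description of the finite groups whose cubic Cayley graphs are all integral. We give a short, elementary and computer-free proof of their theorem.
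\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The groups considered here come from a question about spectra of graphs. If $X$ is an inverse-closed set of non-identity elements of a finite group $G$, then joining each $g\in G$ to the elements $xg$, $x\in X$, gives a {\em Cayley graph} of $G$ of valency $|X|$. Such a graph is {\em integral} when its adjacency matrix has only integer eigenvalues. The groups having only integral Cayley graphs were found in \cite{KS} in the abelian case and in \cite{AJ,ABM} in general. Est\'elyi and Kov\'acs~\cite{EK} asked for integrality only up to valency $k$, and determined the resulting class $\G_k$ of groups for every $k\ne 3$.

Ma and Wang~\cite{MW} turned the remaining case into a problem of group theory. A finite group $G$ has {\em property}~(P) if $|G|$ is even and, whenever $x\in G$ is an involution and $y\in G$, the isomorphism type of $\la x,y\ra$ occurs in the list
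\begin{equation}\label{eq:list}
\Z_2,\quad \Z_2^2,\quad \Z_4,\quad \Z_6,\quad \Z_2\times\Z_4,\quad \Z_2\times\Z_6,\quad A_4.
\end{equation}

\begin{thm}\label{MW}
{\rm (\cite[Theorem~2.6]{MW}).}
All cubic Cayley graphs of a finite group $G$ of even order are integral if and only if $G$ has property~{\rm (P)} or is isomorphic to the dihedral group $D_6$ of order $6$.
\end{thm}

They also showed that $\G_3$ consists of these groups and the groups of exponent dividing $3$, and they listed its nilpotent members \cite[Corollaries~2.7 and~2.8]{MW}. The non-nilpotent groups with property~(P) were then described by Feng and Kov\'acs~\cite{FK}. The purpose of this paper is to give a simpler proof of their result. Theorem~\ref{MW} serves only as motivation.

The statement needs some notation. We write $o(x)$ for the order of $x$, and put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The subgroup generated by the involutions of $G$ is $\Omega_1(G)$. If $A$ is an abelian group with exactly one involution $t$ and $|A|>2$, then $\Dic(A)$ is the group of order $2|A|$ obtained by adjoining an element $w$ that inverts $A$ and satisfies $w^2=t$. A semidirect product $K\rtimes H$ of non-trivial groups is a {\em Frobenius group} with kernel $K$ and complement $H$ if $C_K(h)=1$ for all $1\ne h\in H$; every element outside $K$ is then conjugate to an element of $H$. A non-abelian $2$-group $U$ is {\em special} if $U'=\Phi(U)=Z(U)$ and this subgroup is elementary abelian.

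\begin{thm}\label{main}
{\rm (Feng and Kov\'acs \cite[Theorem~1.3]{FK}).}
A finite non-nilpotent group $G$ has property~{\rm (P)} if and only if it has one of the following forms.
\begin{enumerate}[{\rm (a)}]
\setlength{\itemsep}{0.4\baselineskip}
\item $G\cong\Dic(\Z_3^m\times\Z_2)\times\Z_2^n$ with $m\geqslant 1$ and $n\geqslant 0$.
\item $G=(U\times V)\rtimes\la z\ra$. Here $U$ and $V$ are $z$-invariant, $\la U,z\ra$ has exponent $3$, and $V=V_1\times\cdots\times V_n$ with $V_i\cong\Z_2^2$ and $\la V_i,z\ra\cong A_4$ for all $i$.
\item $G=K\rtimes H$ is a Frobenius group with complement $H\cong\Z_3$, whose kernel $K$ is a $2$-group of exponent $4$ and class at most $2$ satisfying $\Omega_1(K)\leqslant Z(K)$.
\item $G=(U\rtimes\la z\ra)\times V$. Here $o(z)=3$, $V\cong\Z_2^m$ with $m\geqslant 0$, and $U$ is a non-abelian special $2$-group with $C_U(z)=\Omega_1(U)=Z(U)$. Moreover, $U=Z(U)\prod_{i=1}^nU_i$, where for all $i$ and all $j\ne i$,
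$$
U_i\cong Q_8,\quad \la U_i,z\ra\cong\SL(2,3),\quad Z(U)U_i\trianglelefteq U,\quad |U_i\cap U_j|\leqslant 2.
$$
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{FK} the kernel in (c) is said to be of class $2$. This has to be read as ``at most $2$'', because the Frobenius group $\Z_4^2\rtimes\Z_3$ has property~(P) and lies in no other family. This reading agrees with \cite[Proposition~5.3]{FK}, where it is an extra hypothesis that $K$ is non-abelian.
\end{rem}

\begin{rem}
The proof in \cite{FK}, the only earlier one we know of, is divided according to which Sylow subgroups are normal, and much of it goes into showing that at least one is. It uses Burnside's $p^aq^b$-theorem and normal $p$-complement theorem, the Fitting subgroup, several theorems on coprime action, R\'edei's classification of minimal non-abelian $p$-groups, and two computations with \texttt{magma}.

None of these is used here, for two reasons. First, we pass at once to $G/\Omega_1(G)$, where all elements have order at most $3$. The family of $G$ is then governed by the index of $\Omega_1(G)$ in a Sylow $2$-subgroup: index $2$ gives (a), index $1$ gives (b), and a larger index gives (c) or (d). Second, we generate the quaternion subgroups in (d) from commutators $[v,z]$ rather than from arbitrary elements of order $4$. Their defining relations and their $z$-invariance then follow from a single identity.
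\end{rem}

\begin{rem}
Several ingredients are known. Groups whose elements have order at most $3$ were described by B.~H.~Neumann~\cite{N}; see also Bolker~\cite{B}. Lemma~\ref{L:normal} is a part of that description, and Lemma~\ref{L:regular} is a special case of classical facts on Frobenius groups (cf.\ \cite[Theorem~10.3.1]{G}). We claim no novelty for either, and prove both in a few lines. The telescoping identity in Lemma~\ref{L:Q8} is familiar from the theory of fixed-point-free automorphisms (cf.\ \cite[Lemma~10.1.1]{G}). The ``only if'' part of Lemma~\ref{L:criterion} is in \cite[Lemma~3.1]{FK}, and instances of the ``if'' part are in \cite[Examples~2.10 and~2.11]{MW}. From \cite{FK} we also keep the observations \eqref{eq:T} and \eqref{eq:cent} below, the treatment of family (b), and the plan of obtaining the $U_i$ by lifting $z$-invariant four-groups.
\end{rem}

Section~\ref{sec:known} lists the textbook facts that we use. Four lemmas are proved in Section~\ref{sec:lemmas}, and Theorem~\ref{main} is deduced from them in Section~\ref{sec:proof}.

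\section{Preliminaries}\label{sec:known}

From now on, ``group'' means ``finite group''. Besides Sylow's theorems and the fact that a non-trivial $p$-group has a non-trivial centre, we need three standard statements.

\begin{prop}\label{index2}
A group of order $2k$, with $k$ odd, has a subgroup of index $2$.
\end{prop}

Indeed, in the regular representation an involution is a product of $k$ transpositions, and so is an odd permutation.

\begin{prop}\label{frattini}
{\rm (\cite[5.3.2]{R}).}
For a $2$-group $U$ we have $\Phi(U)=U'\la u^2 : u\in U\ra$. Equivalently, $\Phi(U)$ is the smallest normal subgroup of $U$ with elementary abelian quotient.
\end{prop}

\begin{prop}\label{small}
The groups $A_4$ and $Q_8$ have the presentations
$$
A_4=\la x,y \mid x^2=y^3=(xy)^3=1\ra,\qquad
Q_8=\la a,b \mid a^4=1,\ a^2=b^2=(ab)^2\ra .
$$
The proper quotients of $A_4$ are abelian, and those of $Q_8$ have no element of order $4$. Semidirect products $\Z_2^2\rtimes\Z_3$ and $Q_8\rtimes\Z_3$ with non-trivial action are isomorphic to $A_4$ and $\SL(2,3)$, respectively.
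\end{prop}

\section{Preparatory lemmas}\label{sec:lemmas}

We begin by restating property~(P) in terms of elements.

\begin{lem}\label{L:criterion}
A group $G$ of even order has property~{\rm (P)} if and only if
\begin{enumerate}
\item[{\rm (P1)}] every element of $G$ has order $1$, $2$, $3$, $4$ or $6$, and
\item[{\rm (P2)}] every element of even order commutes with every involution.
\end{enumerate}
\end{lem}

\begin{proof}
Each group in \eqref{eq:list} satisfies (P1) and (P2), so (P) implies both. Conversely, assume (P1) and (P2), let $x$ be an involution and let $y\in G$. If $x$ and $y$ commute, then $\la x,y\ra$ is $\la y\ra$ or $\la x\ra\times\la y\ra$, and it occurs in \eqref{eq:list} by (P1). Otherwise neither $y$ nor $xy$ commutes with $x$, so both have order $3$. Then $\la x,y\ra$ is a non-abelian quotient of $A_4$, hence isomorphic to $A_4$.
\end{proof}

The other three lemmas do not involve property~(P).

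\begin{lem}\label{L:normal}
Let $H$ be a group whose elements have order at most $3$. If $4$ divides $|H|$, then $H$ has a normal Sylow $2$-subgroup.
\end{lem}

\begin{proof}
It suffices to show that any two involutions commute, for then the $2$-elements of $H$ form a subgroup. Two non-commuting involutions $x,y$ have a product of order $3$, so they generate $D_6$, and therefore
\begin{equation}\label{eq:D6}
x^y=y^x\quad\text{and}\quad [y,y^x]\ne 1.
\end{equation}
Suppose that $a,b$ is such a pair. The Sylow $2$-subgroups are elementary abelian of order at least $4$, so $a$ lies in a four-group $\{1,a,c,ca\}$. As $H$ has no element of order $6$, no involution commutes with $ab$. Hence neither $c$ nor $ca$ commutes with $b$. By \eqref{eq:D6},
$$
[b,b^{ca}]=[b^a,b^c]^a=[a^b,c^b]^a=[a,c]^{ba}=1,
$$
which contradicts \eqref{eq:D6} for $x=ca$ and $y=b$.
\end{proof}

\begin{lem}\label{L:regular}
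Let a group $S\ne 1$ of exponent $3$ act on an elementary abelian $2$-group $W\ne 1$ so that $C_W(s)=1$ for all $1\ne s\in S$. Then $|S|=3$, and $W$ is a direct product of $S$-invariant subgroups of order $4$.
\end{lem}

\begin{proof}
Write $W$ additively and compute in the ring $\End(W)$. For $1\ne s\in S$ the element $s-1$ is invertible and $s^3=1$, so $s^2+s+1=0$. Fix $1\ne z\in Z(S)$. If some $s\in S$ were outside $\la z\ra$, then $s-z^i=(sz^{-i}-1)z^i$ would be invertible for $i=1,2$, whereas
$$
(s-z)(s-z^2)=s^2-(z+z^2)s+1=s^2+s+1=0.
$$
Thus $S=\la z\ra$. The subring $\{0,1,z,z^2\}$ is a field of order $4$, and $W$ is a direct sum of one-dimensional subspaces over it.
\end{proof}

\begin{lem}\label{L:Q8}
Let $v,z$ be elements of a group with $o(z)=3$, and put $a=[v,z]$. Suppose that $o(a)=4$ and that $z$ commutes with $a^2$. Then $Q=\la a,a^z\ra$ is $z$-invariant, $Q\cong Q_8$ and $\la Q,z\ra\cong\SL(2,3)$. In particular, $[a,a^z]=a^2$.
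\end{lem}

\begin{proof}
We have
$$
a\,a^za^{z^2}=v^{-1}v^z\cdot(v^z)^{-1}v^{z^2}\cdot(v^{z^2})^{-1}v=1.
$$
So, with $b=a^z$, conjugation by $z$ permutes $a$, $b$ and $(ab)^{-1}$ cyclically, and $Q^z=Q$. Since $z$ fixes the involution $a^2$, it follows that $a^2=b^2=(ab)^2$. Thus $Q$ is a quotient of $Q_8$ with an element of order $4$, so $Q\cong Q_8$. In particular $a^z\ne a$, and $\la Q,z\ra\cong\SL(2,3)$ by Proposition~\ref{small}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Sufficiency}
A non-nilpotent group $G$ in one of the four families has even order, so by Lemma~\ref{L:criterion} we need only check (P1) and (P2).

In (a), the abelian subgroup $M=\Z_3^m\times\Z_2^{n+1}$ has index $2$, and each element outside $M$ has order $4$ and inverts $M$. So (P1) holds, and all involutions lie in $M$ and are central in $G$.

In (b) put $M=U\times V$, and in (c) put $M=K$. In both cases $M$ satisfies (P1) and (P2), so it is enough to see that each $g\in G\setminus M$ has order $3$. In (c), $g$ is conjugate to an element of $H$. In (b), $g$ acts on $V$ as $z$ or $z^{-1}$ does, and $G/V$ has exponent $3$, whence $g^3\in C_V(g)=C_V(z)=1$.

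In (d), the normal Sylow $2$-subgroup $M=U\times V$ has index $3$ and exponent $4$. All involutions lie in $C_M(z)=Z(U)\times V$, which is central in $G$; this gives (P2). As $C_M(z)$ has no element of order $4$ and every subgroup of order $3$ is conjugate to $\la z\ra$, there is no element of order $12$. This gives (P1).

\subsection{Necessity}
Let $G$ be a non-nilpotent group satisfying (P), and hence (P1) and (P2). Choose a Sylow $2$-subgroup $T$ and a Sylow $3$-subgroup $S$, and put $E=\Omega_1(G)$. By (P1), $G=TS$. So $S\ne 1$, and $S$ has exponent $3$. By (P2), the normal subgroup $E\ne 1$ is an elementary abelian $2$-group and lies in $Z(T)$. Since $E$ contains all involutions, (P1) shows that
\begin{equation}\label{eq:quot}
\text{every element of $G/E$ has order at most $3$.}
\end{equation}
In particular, $T/E$ is elementary abelian, and
\begin{equation}\label{eq:T}
T'\leqslant E=\Omega_1(T)\leqslant Z(T).
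\end{equation}
We also have
\begin{equation}\label{eq:cent}
C_T(s)=1\ \text{ or }\ C_T(s)=E\qquad\text{for each } 1\ne s\in S.
\end{equation}
Indeed, $C_T(s)\leqslant E$ because there is no element of order $12$. If $s$ commutes with an involution $t$, then $st$ and $t$ have even order, so both centralize $E$ by (P2), and hence so does $s$.

We now distinguish three cases according to the index $|T:E|$.
\medskip

\noindent{\bf Case 1.} $|T:E|=2$.\
By Proposition~\ref{index2}, $G/E$ has a subgroup $N/E$ of index $2$, and then $N=SE$. The elements of $G\setminus N$ have even order and generate $G$, so $E\leqslant Z(G)$ by (P2). Hence $N=S\times E$ and $S\trianglelefteq G$. By \eqref{eq:quot}, the square of each element of $G\setminus N$ lies in $E$. Fix $w\in G\setminus N$. For every $s\in S$,
$$
s^ws=w^{-2}(ws)^2\in S\cap E=1.
$$
Thus $w$ inverts $S$, so $S$ is abelian and $S\cong\Z_3^m$ with $m\geqslant 1$. As $w\notin E$, the element $w^2$ is an involution. Writing $E=\la w^2\ra\times V$, we get $G=\la S,w\ra\times V\cong\Dic(\Z_3^m\times\Z_2)\times\Z_2^n$ with $n\geqslant 0$. This is (a).
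\medskip

\noindent{\bf Case 2.} $T=E$.\
Put $V=E$ and $U=C_S(V)\trianglelefteq S$. Then $U\ne S$, because $G$ is not nilpotent. By \eqref{eq:cent}, Lemma~\ref{L:regular} applies to the action of $S/U$ on $V$. So $|S:U|=3$, and $V=V_1\times\cdots\times V_n$ with $S$-invariant factors $V_i\cong\Z_2^2$. For $z\in S\setminus U$ we have $\la U,z\ra=S$, $G=(U\times V)\rtimes\la z\ra$ and $\la V_i,z\ra\cong A_4$. This is (b).
\medskip

\noindent{\bf Case 3.} $|T:E|\geqslant 4$.\
By \eqref{eq:quot} and Lemma~\ref{L:normal}, $T\trianglelefteq G$. Since $G/E$ has no element of order $6$, Lemma~\ref{L:regular} applies to the action of $S$ on $T/E$. So $S=\la z\ra\cong\Z_3$, and
$$
T/E=W_1\times\cdots\times W_n
$$
with $z$-invariant factors $W_i\cong\Z_2^2$. If $C_T(z)=1$, then $G=T\rtimes S$ is a Frobenius group whose kernel has exponent $4$, and \eqref{eq:T} gives (c). By \eqref{eq:cent}, we may therefore assume that $C_T(z)=E$. Then $E\leqslant Z(G)$, and we show that (d) holds.

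The endomorphism $vE\mapsto[v,z]E$ of $T/E$ has kernel $C_{T/E}(z)=1$, so it is onto. Thus for each $u\in T\setminus E$ the coset $uE$ contains a commutator $a=[v,z]$ with $v\in T$. Lemma~\ref{L:Q8} applies to $a$, since $o(a)=4$ and $a^2\in E$. As $E$ is central and of exponent $2$, we obtain
\begin{equation}\label{eq:square}
[u,u^z]=[a,a^z]=a^2=u^2\ne 1 .
\end{equation}

For each $i$ choose such a commutator $a_i$ with $1\ne a_iE\in W_i$, and put
$$
U_i=\la a_i,a_i^z\ra,\qquad U=\la U_1,\ldots,U_n\ra,\qquad D=U\cap E.
$$
By Lemma~\ref{L:Q8}, $U_i$ is $z$-invariant, $U_i\cong Q_8$ and $\la U_i,z\ra\cong\SL(2,3)$. Also $U_iE/E=W_i$, so $T=UE$. Writing $E=D\times V$, we get $T=U\times V$ and
$$
G=(U\rtimes\la z\ra)\times V,\qquad V\cong\Z_2^m,\ m\geqslant 0.
$$

Clearly $C_U(z)=\Omega_1(U)=D$. By \eqref{eq:square}, no element of $U\setminus D$ is central in $U$, and every square in $U$ lies in $U'$. Hence $Z(U)=D$ and, by Proposition~\ref{frattini}, $\Phi(U)=U'$. Moreover, $U/D\cong T/E\cong\Z_2^{2n}$ gives $\Phi(U)\leqslant D$, while $|U:\Phi(U)|\leqslant 2^{2n}$ because $U$ is generated by $2n$ elements. So $U'=\Phi(U)=D=Z(U)$, and $U$ is a non-abelian special $2$-group.

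Finally, the abelian group $U/D$ is the direct product of its subgroups $U_iD/D$. Therefore $U=Z(U)\prod_{i=1}^nU_i$ and $Z(U)U_i\trianglelefteq U$, and for $j\ne i$ the intersection $U_i\cap U_j$ lies in $U_i\cap D$, which has order $2$. All the conditions in (d) hold, and Theorem~\ref{main} is proved. \qed

\end{document}
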